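\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\LIS}{LIS}
\DeclareMathOperator{\LDS}{LDS}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kS}{\mathfrak{S}}
\newcommand{\CI}[1]{(\mathcal{CI}_{#1})}
\newcommand{\U}[1]{\sigma^{\mathrm{Unif}}_{#1}}
\newcommand{\Cyc}[1]{\sigma^{\mathrm{Cyc}}_{#1}}
\newcommand{\Ew}{\sigma^{\mathrm{Ew}}_{\theta,n}}

\title[A short proof of LD universality for random permutations]{A short proof of the universality of large deviations for conjugacy invariant permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

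\begin{document}

\begin{abstract}
Guionnet and Kammoun showed that conjugacy invariant permutations with few cycles have the same large deviations as uniform permutations, notably for monotone subsequences at speeds $\sqrt n$ and $n$. We give a short proof of their general theorem and of their theorem on monotone subsequences. The hardest step, the lower bound at speed $n$, is replaced by an explicit bijection from the permutations of size $n-1$ to the cycles of length $n$ which lengthens the longest increasing subsequence by at most one.
\end{abstract}

\maketitle

\section{Introduction and main results}

The typical fluctuations of a large random object often forget the details of its law, while the cost of a rare event usually remembers them. Random permutations provide an exception. Kammoun \cite{K18,K22} proved that the Tracy--Widom fluctuations of the longest increasing subsequence, found in the uniform case in \cite{BDJ}, persist for conjugacy invariant permutations with few cycles. Guionnet and Kammoun \cite{GK} then proved that the large deviation rate functions persist too. For general cycle types, Dubach \cite{Dub} later obtained tail bounds at the same speeds, without identifying the rates. The purpose of this note is to give a simpler proof of the two main theorems of \cite{GK}.

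We write $\kS_n$ for the group of permutations of $[n]=\{1,\dots,n\}$, and $\#\sigma$ for the number of cycles of $\sigma$. The universality classes of \cite{GK} are the following.

\begin{definition}
A random element $\sigma_n$ of $\kS_n$ is \emph{conjugacy invariant} if its law is constant on each conjugacy class. Given $0<\alpha,\beta\le1$, a sequence $(\sigma_n)_{n\ge1}$ of such permutations satisfies $\CI{\alpha,\beta}$ if
\[
\lim_{n\to\infty}n^{-\beta}\ln\P(\#\sigma_n>\varepsilon n^\alpha)=-\infty\qquad\text{for all }\varepsilon>0.
\]
\end{definition}

This condition gets stronger as $\beta$ grows. We denote by $\U n$ a uniform element of $\kS_n$, and by $\Cyc n$ a uniform $n$-cycle. The latter satisfies $\CI{\alpha,\beta}$ for all $\alpha$ and $\beta$. For $\theta>0$, the Ewens permutation $\Ew$ takes the value $\sigma$ with probability proportional to $\theta^{\#\sigma}$, and $\sigma^{\mathrm{Ew}}_{0,n}=\Cyc n$.

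\subsection{Monotone subsequences}

Let $\LIS(\sigma)$ be the largest $k$ for which there are positions $i_1<\dots<i_k$ with $\sigma(i_1)<\dots<\sigma(i_k)$. Define $\LDS(\sigma)$ in the same way with decreasing values. Put
\begin{align*}
I_{1/2}(x)&=2x\cosh^{-1}(x/2)-2\sqrt{x^2-4},&&x\ge2,\\
I_1(x)&=-1+\frac{x^2}4+2\ln\frac x2-\Big(2+\frac{x^2}2\Big)\ln\frac{2x^2}{4+x^2},&&0<x\le2.
\end{align*}
Both functions are continuous. The first increases strictly from $0$ to $+\infty$, and the second decreases strictly from $+\infty$ to $0$. As in \cite{GK}, the starting point is the uniform case, due to Sepp\"al\"ainen and to Deuschel and Zeitouni. It is the only outside result used to prove Theorems \ref{thm:LIS} and \ref{thm:general}.

\begin{theorem}[{\cite{Sep}, \cite[Theorems 1 and 2]{DeZ}}]\label{thm:unif}
We have
\begin{align*}
\lim_{n\to\infty}n^{-1/2}\ln\P\big(\LIS(\U n)\ge x\sqrt n\big)&=-I_{1/2}(x),&&x>2,\\
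\lim_{n\to\infty}n^{-1}\ln\P\big(\LIS(\U n)\le x\sqrt n\big)&=-I_1(x),&&0<x<2.
\end{align*}
\end{theorem}

By symmetry the same holds for $\LDS$. The probabilities are monotone in $x$ and the limits are continuous, so on the left one may replace $x$ by any sequence $x_n\to x$.

Extend the two rates to $\R$ by
\[
J_{1/2}(x)=\begin{cases}+\infty&x<2,\\ I_{1/2}(x)&x\ge2,\end{cases}
\qquad\qquad
J_1(x)=\begin{cases}+\infty&x\le0,\\ I_1(x)&0<x\le2,\\ 0&x>2.\end{cases}
\]
The first theorem that we reprove is \cite[Theorem 4]{GK}.\footnote{We correct two slips in its statement. The uniform rate $I_{1/2}$ is printed in \cite{GK} without its second term; the formula above is \cite[(3.2)]{DeZ}. Also, both rate functions are called good there. This is true of $J_{1/2}$, but $J_1$ vanishes on a half-line. The inequalities \eqref{eq:LDP} are those of \cite{GK}.}

\begin{theorem}\label{thm:LIS}
Let $\beta\in\{\frac12,1\}$ and let $(\sigma_n)_{n\ge1}$ satisfy $\CI{1/2,\beta}$. Then $X_n=\LIS(\sigma_n)/\sqrt n$ obeys a large deviation principle with speed $n^\beta$ and rate function $J_\beta$: for each Borel set $E\subset\R$,
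\begin{equation}\label{eq:LDP}
-\inf_{E^\circ}J_\beta\le\liminf_{n\to\infty}\frac{\ln\P(X_n\in E)}{n^\beta}\le\limsup_{n\to\infty}\frac{\ln\P(X_n\in E)}{n^\beta}\le-\inf_{\overline E}J_\beta.
\end{equation}
So does $\LDS(\sigma_n)/\sqrt n$.
\end{theorem}

We also recover the case of Ewens permutations, whose speed $n$ part is \cite[Proposition 5]{GK}.

\begin{proposition}\label{prop:Ewens}
For every $\theta\ge0$, the conclusions of Theorem \ref{thm:LIS} hold at both speeds for $\sigma_n=\Ew$.
\end{proposition}

\subsection{Strategy of the proofs}

For $\sigma\in\kS_n$ with $k$ cycles, let $A_\sigma$ be the set of $n$-cycles of the form $\sigma\circ(i_1,i_2)\circ\dots\circ(i_1,i_k)$, with $i_1,\dots,i_k$ distinct. When $k=1$, this means $A_\sigma=\{\sigma\}$. We consider functions $f:\bigcup_n\kS_n\to\R^d$ such that, for some constant $C>0$,
\begin{equation}\label{H1}\tag{$\mathcal H_1$}
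|f(\sigma)-f(\rho)|\le C\,\#\sigma\qquad\text{for all }\sigma\text{ and all }\rho\in A_\sigma.
\end{equation}
Here $|\cdot|$ is the Euclidean norm, and inequalities between vectors will be read coordinatewise. The functions $\pm\LIS$ and $\pm\LDS$ satisfy \eqref{H1} with $C=1$. Indeed, $\sigma$ and $\rho$ differ in at most $\#\sigma$ positions, and deleting these from a monotone subsequence of one leaves a monotone subsequence of the other.

\begin{theorem}\label{thm:general}
Let $0<\alpha,\beta\le1$, let $f$ satisfy \eqref{H1}, let $\mathcal I\subset\R^d$ be open, and let $J:\mathcal I\to[0,+\infty]$ be continuous. Consider the property
\begin{equation}\label{H2}\tag{$\mathcal H_2$}
\lim_{n\to\infty}n^{-\beta}\ln\P\big(f(\sigma_n)\ge xn^\alpha\big)=-J(x)\qquad\text{for all }x\in\mathcal I.
\end{equation}
\begin{enumerate}
\item[(i)] If \eqref{H2} holds for one sequence satisfying $\CI{\alpha,\beta}$, it holds for all of them.
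\item[(ii)] If $\beta\le\alpha$ and \eqref{H2} holds for $(\U n)_{n\ge1}$, it holds for all sequences satisfying $\CI{\alpha,\beta}$.
\end{enumerate}
\end{theorem}

Part (ii) is the general theorem \cite[Theorem 6]{GK}, with $\alpha=1$ allowed. It handles the speed $\sqrt n$. At speed $n$ we apply (i) with $\Cyc n$ as the reference sequence, so we need the lower tail of $\LIS(\Cyc n)$. This is the real difficulty, and the following deterministic statement removes it.

\begin{lemma}\label{lem:bij}
For $n\ge2$, there is a bijection $\Phi$ from $\kS_{n-1}$ onto the set of $n$-cycles of $\kS_n$ such that
\[
\LIS(\Phi(\sigma))\le\LIS(\sigma)+1\qquad\text{for all }\sigma\in\kS_{n-1}.
\]
There is also such a bijection for $\LDS$.
\end{lemma}

Together with the fact that a proportion $1/n$ of all permutations are $n$-cycles, the lemma gives, for every real $t$,
\begin{equation}\label{eq:sandwich}
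\P\big(\LIS(\U{n-1})\le t-1\big)\le\P\big(\LIS(\Cyc n)\le t\big)\le n\,\P\big(\LIS(\U n)\le t\big).
\end{equation}

\subsection{Applications}

Since \eqref{eq:sandwich} holds for all $n$ and $t$, it applies at other scales too. Here is the lower tail counterpart of the moderate deviation result in \cite{GK}.

\begin{corollary}
Let $\frac16<\nu<\frac12$ and $\beta=3\nu-\frac12$. If $(\sigma_n)_{n\ge1}$ satisfies $\CI{\nu,\beta}$, then for all $x>0$,
\[
\lim_{n\to\infty}n^{-\beta}\ln\P\big(\LIS(\sigma_n)\le2\sqrt n-xn^\nu\big)=-x^3/12.
\]
\end{corollary}

\begin{proof}
For $\U n$, this limit is the theorem of L\"owe, Merkl and Rolles \cite{LMR}. It is continuous in $x$, so it passes to $\Cyc n$ by \eqref{eq:sandwich}. Now apply Theorem \ref{thm:general}(i) to the function equal to $2\sqrt n-\LIS$ on $\kS_n$.
\end{proof}

\subsection{Some comments}

In \cite[Section 2.4]{GK}, the lower bound for $\Cyc n$ at speed $n$ takes several probabilistic steps. The cycles of a uniform permutation are merged at random. The resulting increase of $\LIS$ is bounded by the $\LIS$ of an auxiliary product of permutations. That product is controlled, uniformly in one factor and in its size, by means of the upper tail in Theorem \ref{thm:unif}. Finally, the permutations with more than $\varepsilon^2n$ cycles are discarded by Bennett's inequality, and $\varepsilon$ is sent to $0$. Lemma \ref{lem:bij} replaces all of these steps. It involves no probability and no bound on the number of cycles.

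The rest of the argument shortens known ideas. Comparing two conjugacy invariant laws through an $n$-cycle is Kammoun's method \cite{K18,K20,K22}. Its combination with exponential equivalence \cite[Section 4.2.2]{DZ} comes from \cite{GK}, as do the right inequality in \eqref{eq:sandwich} and the left inequality in \eqref{eq:Ewens} below. We replace the Markov operator of these papers by the classical sampling of a conjugacy class through a uniform conjugation, on which \cite{Dub} is also based.

We are not aware of an earlier occurrence of Lemma \ref{lem:bij}, but it has relatives. Elizalde \cite{Eli} built a different bijection between the same two sets, which preserves descents. Our map is defined on the classical Lehmer code, and the counters in its analysis are a form of the extended codes used by Denoncourt \cite{Den}. Replacing a forbidden choice by the largest value is the device of Floyd's sampling algorithm \cite{BF}.

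\section{Proof of the results}

\subsection{Proof of $\CI{\alpha,\alpha}$ for the uniform distribution}\label{sec:cycles}

Build $\pi\in\kS_n$ by choosing $\pi(1),\dots,\pi(n)$ in turn. Just before step $i$, the arrows $j\to\pi(j)$, $j<i$, split $[n]$ into cycles and directed paths, where an isolated point counts as a path. The unused values are the first points of the paths, and $i$ is the last point of one path. Therefore
\begin{equation}\label{eq:closing}
\text{at step $i$, exactly one of the $n-i+1$ unused values closes a cycle.}
\end{equation}
This gives the classical formula, for fixed $t>0$,
\begin{equation}\label{eq:Z}
Z_n(t):=\E\big[t^{\#\U n}\big]=\prod_{i=1}^n\frac{t+n-i}{1+n-i}=n^{t-1+o(1)}.
\end{equation}
For $t>1$, Markov's inequality yields $\limsup_n n^{-\alpha}\ln\P(\#\U n>\varepsilon n^\alpha)\le-\varepsilon\ln t$. Letting $t\to\infty$, we see that $(\U n)_{n\ge1}$ satisfies $\CI{\alpha,\alpha}$, and hence $\CI{\alpha,\beta}$ for all $\beta\le\alpha$.

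\subsection{Proof of Theorem \ref{thm:general}}

By Section \ref{sec:cycles}, (ii) follows from (i). To prove (i), let $(\sigma_n)$ and $(\tau_n)$ satisfy $\CI{\alpha,\beta}$, and suppose that \eqref{H2} holds for $(\tau_n)$.

Take a uniform ordering $w_1,\dots,w_n$ of $[n]$ and, independently, a partition of $n$ distributed as the cycle type of $\sigma_n$. Cut the word $w_1\cdots w_n$ into consecutive blocks with these lengths, and read each block as a cycle. Given the partition, the result is a uniform conjugate of a fixed permutation, so it is uniform in its class. It thus has the law of $\sigma_n$, and we call it $\sigma_n$. Construct $\tau_n$ in the same way from the same word.

Let $\rho$ be the $n$-cycle $(w_1,\dots,w_n)$. If $e_1,\dots,e_k$ are the last letters of the successive blocks of $\sigma_n$, then
\[
\rho=\sigma_n\circ(e_1,e_2,\dots,e_k)=\sigma_n\circ(e_1,e_k)\circ\dots\circ(e_1,e_2).
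\]
So $\rho\in A_{\sigma_n}$, and likewise $\rho\in A_{\tau_n}$. By \eqref{H1}, $|f(\sigma_n)-f(\tau_n)|\le C(\#\sigma_n+\#\tau_n)$. Hence, for each $\varepsilon>0$, the probability $\delta_n=\P(|f(\sigma_n)-f(\tau_n)|>\varepsilon n^\alpha)$ satisfies $n^{-\beta}\ln\delta_n\to-\infty$. With $\mathbf 1=(1,\dots,1)$, we have
\[
\P\big(f(\tau_n)\ge(x+\varepsilon\mathbf1)n^\alpha\big)-\delta_n\le\P\big(f(\sigma_n)\ge xn^\alpha\big)\le\P\big(f(\tau_n)\ge(x-\varepsilon\mathbf1)n^\alpha\big)+\delta_n.
\]
For $x\in\mathcal I$ and small $\varepsilon$, all limit points of $n^{-\beta}\ln\P(f(\sigma_n)\ge xn^\alpha)$ therefore lie between $-J(x+\varepsilon\mathbf1)$ and $-J(x-\varepsilon\mathbf1)$. Let $\varepsilon\to0$ and use the continuity of $J$. \qed

\subsection{Proof of Lemma \ref{lem:bij}}

The \emph{code} of a permutation $\pi$ records, for each $i$, the rank of $\pi(i)$ among the values unused just before step $i$. The smallest value has rank $1$. Taking codes identifies $\kS_{n-1}$ with the set of sequences $(a_1,\dots,a_{n-1})$ such that $a_i\in[n-i]$.

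\medskip\noindent\emph{The bijection.}
Let $\sigma\in\kS_{n-1}$ have code $(a_i)$. Build $\rho=\Phi(\sigma)\in\kS_n$ by the following rule, for $i=1,\dots,n-1$:
\begin{quote}
$\rho(i)$ is the unused value of rank $a_i$, unless this value closes a cycle, in which case $\rho(i)$ is the largest unused value.
\end{quote}
The value left at the end is $\rho(n)$. For instance, in one-line notation, $\sigma=2143$ has code $(2,1,2,1)$ and gives $\rho=25413$, with exceptions at steps $2$ and $3$.

The largest unused value has rank $n-i+1$, which is never equal to $a_i$. So by \eqref{eq:closing}, whatever the earlier choices, the rule maps the $n-i$ possible values of $a_i$ bijectively onto the $n-i$ unused values that do not close a cycle. The $n$-cycles are exactly the permutations that close no cycle before step $n$. Hence $\Phi$ is a bijection onto the $n$-cycles.

\medskip\noindent\emph{The inequality.}
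Let $(b_i)$ be the code of $\rho$. For $i<n$ we have $b_i\ge a_i$, with equality whenever $\rho(i)$ has a larger value somewhere to its right. We claim that for $i<j<n$,
\begin{equation}\label{eq:claim}
\rho(i)<\rho(j)\ \text{ and }\ b_j=a_j\quad\Longrightarrow\quad\sigma(i)<\sigma(j).
\end{equation}
For $i<m\le j$, let $r_m$ be the number of values below $\rho(i)$ that $\rho$ has not used before step $m$. Let $s_m$ be the number of values below $\sigma(i)$ that $\sigma$ has not used before step $m$. Then $r_{i+1}=b_i-1\ge a_i-1=s_{i+1}$, and for $i<m<j$,
\[
r_{m+1}=r_m-1_{\{b_m\le r_m\}},\qquad s_{m+1}=s_m-1_{\{a_m\le s_m\}}.
\]
Each counter drops by at most one per step. If they are equal and $r$ drops, then so does $s$, because $a_m\le b_m$. It follows that $r_j\ge s_j$. Now $\rho(i)<\rho(j)$ means $b_j>r_j$. Thus $a_j=b_j>r_j\ge s_j$, which means $\sigma(i)<\sigma(j)$. This proves \eqref{eq:claim}.

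Suppose that $\rho$ increases along $i_1<\dots<i_k$. Each of the positions $i_1,\dots,i_{k-1}$ has a larger value of $\rho$ to its right, so it is less than $n$ and the two codes agree there. By \eqref{eq:claim}, $\sigma$ increases along $i_1,\dots,i_{k-1}$. Hence $\LIS(\rho)\le\LIS(\sigma)+1$.

For $\LDS$, reverse the order on the values throughout, so that ranks are counted from the top and the exceptional choice is the smallest unused value. The proof is unchanged, since \eqref{eq:closing} does not involve this order. \qed

\subsection{Proof of Theorem \ref{thm:LIS}}\label{sec:LIS}

We treat $\LIS$; the proof for $\LDS$ is identical.

\medskip\noindent\emph{The tails.}
For both values of $\beta$, the sequence $(\sigma_n)$ satisfies $\CI{1/2,1/2}$. By Theorem \ref{thm:unif}, we can apply Theorem \ref{thm:general}(ii) at speed $\sqrt n$ to $f=\LIS$ on $(2,\infty)$, and to $f=-\LIS$ on $(-2,0)$ with $J\equiv+\infty$. We get
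\begin{align}
n^{-1/2}\ln\P(X_n\ge x)&\longrightarrow-I_{1/2}(x),&&x>2,\label{eq:T1}\\
n^{-1/2}\ln\P(X_n\le x)&\longrightarrow-\infty,&&0<x<2.\label{eq:T2}
\end{align}
Next, take $t=x\sqrt n$ in \eqref{eq:sandwich}, with $0<x<2$. Since $(x\sqrt n-1)/\sqrt{n-1}\to x$, Theorem \ref{thm:unif} shows that both outer terms equal $e^{-nI_1(x)+o(n)}$. Therefore
\begin{equation}\label{eq:T3}
n^{-1}\ln\P(X_n\le x)\longrightarrow-I_1(x),\qquad0<x<2,
\end{equation}
when $\sigma_n=\Cyc n$. By Theorem \ref{thm:general}(i) with $f=-\LIS$, \eqref{eq:T3} holds for every sequence satisfying $\CI{1/2,1}$.

\medskip\noindent\emph{From the tails to \eqref{eq:LDP}.}
This step is standard and uses only \eqref{eq:T1}--\eqref{eq:T3}. Let $F=\overline E$. If $2\in F$, the upper bound is trivial because $J_\beta(2)=0$. Otherwise put $a=\sup(F\cap(-\infty,2])<2$ and $b=\inf(F\cap[2,\infty))>2$. Then
\[
\P(X_n\in E)\le\P(X_n\le a)+\P(X_n\ge b).
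\]
The first term vanishes if $a\le0$, and the second if $b=+\infty$. In the other cases, the tail estimates show that they have the respective rates $J_\beta(a)$ and $J_\beta(b)$ at speed $n^\beta$. As $a$ and $b$ belong to $F$ when they are finite, the upper bound follows.

For the lower bound, subtract two tails and use the strict monotonicity of the rates:
\begin{align*}
\P(x\le X_n<y)&=e^{-\sqrt n\,(I_{1/2}(x)+o(1))}=e^{-o(n)},&&2<x<y,\\
\P(y<X_n\le x)&=e^{-n(I_1(x)+o(1))},&&0<y<x<2,\quad\text{if }\beta=1.
\end{align*}
Taking $y$ close to $x$ gives $\liminf_n n^{-\beta}\ln\P(X_n\in E)\ge-J_\beta(x)$ for every $x\in E^\circ\setminus\{2\}$ with $J_\beta(x)<\infty$. If $2\in E^\circ$, let $x$ decrease to $2$. \qed

\subsection{Proof of Proposition \ref{prop:Ewens}}

Theorem \ref{thm:LIS} covers $\theta=0$. For $\theta>0$, the law of $\Ew$ has density $\theta^{\#\sigma}/Z_n(\theta)$ with respect to the uniform law. Let $B\subset\kS_n$ and $p>1$. Keeping only the $n$-cycles on one side, and using H\"older's inequality on the other, we find
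\begin{equation}\label{eq:Ewens}
\frac{\theta}{nZ_n(\theta)}\,\P(\Cyc n\in B)\le\P(\Ew\in B)\le\frac{Z_n(\theta^p)^{1/p}}{Z_n(\theta)}\,\P(\U n\in B)^{1-1/p}.
\end{equation}
By \eqref{eq:Z}, both prefactors are $e^{O(\ln n)}$ for fixed $p$. The right inequality with $p=2$ transfers $\CI{1/2,1/2}$ from $\U n$ to $\Ew$, so \eqref{eq:T1} and \eqref{eq:T2} hold. Taking $B=\{\LIS\le x\sqrt n\}$, and letting $n\to\infty$ and then $p\to\infty$, gives \eqref{eq:T3}. We conclude as in Section \ref{sec:LIS}, and likewise for $\LDS$. \qed

\section{Further discussions}

The uniform permutation cannot serve as the reference sequence in Theorem \ref{thm:general}(i) for $\alpha=\frac12$ and $\beta=1$. It fixes all of $1,\dots,k$ with probability at least $n^{-k}$, which is $e^{-o(n)}$ when $k$ is of order $\sqrt n$. So it fails $\CI{1/2,1}$. This is why the speed $n$ calls for a comparison with $\Cyc n$ that is insensitive to the number of cycles.

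The constant $1$ in Lemma \ref{lem:bij} is optimal for $n\ge3$. The decreasing permutation of size $n-1$ has $\LIS$ equal to $1$. The only element of $\kS_n$ with this property is an involution, and so it is not an $n$-cycle.

\begin{thebibliography}{99}

\bibitem{BDJ} J.~Baik, P.~Deift and K.~Johansson. On the distribution of the length of the longest increasing subsequence of random permutations. \emph{J. Amer. Math. Soc.} 12 (1999), 1119--1178.

\bibitem{BF} J.~Bentley and R.~Floyd. Programming pearls: a sample of brilliance. \emph{Comm. ACM} 30 (1987), 754--757.

\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Second edition, Springer, 1998.

\bibitem{Den} H.~Denoncourt. A refinement of weak order intervals into distributive lattices. arXiv:1102.2689.

\bibitem{DeZ} J.-D.~Deuschel and O.~Zeitouni. On increasing subsequences of i.i.d.\ samples. \emph{Combin. Probab. Comput.} 8 (1999), 247--263. arXiv:math/9803035.

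\bibitem{Dub} V.~Dubach. A geometric approach to conjugation-invariant random permutations. arXiv:2402.10116.

\bibitem{Eli} S.~Elizalde. Descent sets of cyclic permutations. arXiv:0906.2795.

\bibitem{GK} A.~Guionnet and M.~S.~Kammoun. About universality of large deviation principles for conjugacy invariant permutations. arXiv:2312.00402.

\bibitem{K18} M.~S.~Kammoun. Monotonous subsequences and the descent process of invariant random permutations. arXiv:1805.05253.

\bibitem{K20} M.~S.~Kammoun. On the longest common subsequence of independent random permutations invariant under conjugation. arXiv:1904.00725.

\bibitem{K22} M.~S.~Kammoun. Universality for random permutations and some other groups. arXiv:2012.05845.

\bibitem{LMR} M.~L\"owe, F.~Merkl and S.~Rolles. Moderate deviations for longest increasing subsequences: the lower tail. \emph{J. Theoret. Probab.} 15 (2002), 1031--1047.

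\bibitem{Sep} T.~Sepp\"al\"ainen. Large deviations for increasing sequences on the plane. \emph{Probab. Theory Related Fields} 112 (1998), 221--244.

\end{thebibliography}

\end{document}
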